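\documentclass[aps,pra,onecolumn,notitlepage,a4paper]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantum gas microscopy for atom counting with the fewest parity measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum gas microscopes detect single atoms with high fidelity, but light-assisted collisions reduce each occupation number to its parity. Established remedies spread the atoms over many empty sites or use a bilayer, which counts up to three. Here we show that $m$ parities suffice to count up to $2^m-1$ bosons in a single shot, the most that $m$ bits allow. One adiabatic double-well pulse halves an unknown atom number, and repeating it writes this number into the parities as a Gray code. Within the Bose-Hubbard model we prove that counting up to $K$ atoms with error $\eps$ takes a time polylogarithmic in $K/\eps$ and needs no precise calibration of the interaction. A slower version uses only a global superlattice and reads all sites of a two-dimensional gas at once. In contrast, every scheme with non-interacting atoms needs asymptotically $K(K-1)/(2\eps)$ sites. For seven atoms and an error of one percent, three sites replace more than 1700.
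\end{abstract}

\maketitle

\section*{Introduction}

A snapshot of all occupation numbers is among the most informative measurements on a lattice gas, because it gives access to counting statistics and to density correlations of every order. Quantum gas microscopes come close to this ideal~\cite{bakr2009,sherson2010}. The review by Gross and Bakr~\cite{gross2020} describes where they fall short of it: the imaging light ejects atoms in pairs, so that each site reports its occupation modulo two.

The traditional remedy is to dilute the gas before imaging. This can be done with a finer pinning lattice~\cite{shotter2011,omran2015} or, for chains, by letting the atoms of each site expand over about a hundred transverse sites~\cite{zupancic2016,kaufman2016}. Bilayers separate the two fermions of a doubly occupied site~\cite{koepsell2020,hartke2020}. These methods give each atom its own site, so counting up to $K$ takes at least $K$ sites. Microsecond imaging avoids pair loss and infers the atom number from the fluorescence signal~\cite{su2025,falconi2025,litvinov2026}. It is limited by photon noise, and Ref.~\cite{su2025} reports fidelities above $90\%$ for up to four atoms, after enlarging the lattice spacing to several micrometers. Closest to the present work is the experiment of Preiss et al.~\cite{preiss2015}, who used interaction blockade between two planes to count from zero to three atoms.

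In this article we show that $\lceil\log_2(K+1)\rceil$ imaged sites suffice for every $K$ and for arbitrarily small error (Theorem~\ref{thm:local}). The same number is reached with global controls alone (Theorem~\ref{thm:global}). It is exactly the minimum, and it is exponentially smaller than the best possible number without interactions, which we also determine (Theorem~\ref{thm:limits}). Pair loss is allowed to happen, after the atoms have been arranged so that it destroys no information. The results are theoretical and hold in the lossless single-band model defined below.

Several ingredients are known. Interaction blockade and number squeezing by slow splitting were studied in Refs.~\cite{javanainen1999,sebby2007,cheinet2008}, and pumping of planes in opposite directions in Refs.~\cite{lohse2016,koepsell2020}. Reading a particle number digit by digit is an idea from cavity QED, where it relies on auxiliary qubits~\cite{haroche1992,dassonneville2020}. Our contribution is an encoding that needs only empty sites, together with error bounds that hold for all atom numbers at once.

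\section*{Optical superlattices}

We consider bosons in one spin state, with one orbital per site, and set $\hbar=1$. Once the motion in the physics lattice is frozen, each of its sites forms an isolated \textit{column} together with some empty auxiliary sites. The column contains an unknown number $n\le K$ of atoms, where $K\ge2$. Any of its sites has energy $\mathcal E(k)$ when it holds $k$ atoms. We assume only that the addition energies $\mu_k=\mathcal E(k+1)-\mathcal E(k)$ obey
\begin{equation}
U\le\mu_k-\mu_{k-1}\le2U\qquad(1\le k<K)
\label{eq:convex}
\end{equation}
for a known $U>0$. This covers a Hubbard interaction known to within a factor of two, and also one that depends on the occupation or on the column. Below, $C$ and $c$ denote positive numerical constants whose values may change from line to line.

All operations act on double wells with tunneling $J\ge0$ and bias $\Delta$. The bias of each double well may carry an unknown static error of up to $U/4$. In the basis $|n-k,k\rangle$, with $k$ atoms in the right well,
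\begin{equation}
H=V-JX,\qquad V_k=\mathcal E(n-k)+\mathcal E(k)+\Delta k .
\end{equation}
The operator $X=a_L^\dagger a_R+a_R^\dagger a_L$ has norm $n$ and couples $k$ to $k+1$ with amplitude $s_k=\sqrt{(k+1)(n-k)}$. The steps of the potential are
\begin{equation}
w_k=V_{k+1}-V_k=\mu_k-\mu_{n-k-1}+\Delta,\qquad 0\le k<n .
\end{equation}
Put $y_k=2k+1-n$. By Eq.~\eqref{eq:convex}, $w_k-\Delta$ has the sign of $y_k$ and a modulus between $U|y_k|$ and $2U|y_k|$. Moreover, $w_{k+1}-w_k\ge2U$. In the window $U/4\le\Delta\le3U/4$ it follows that
\begin{equation}
|w_k|\ge U/4,\qquad |w_k|\ge U(|y_k|-1),
\label{eq:window}
\end{equation}
and that $V$ has its unique minimum at $k_*=\lfloor n/2\rfloor$. A single bias therefore selects the evenly split state for all atom numbers, even or odd.

To reach this state we need the gap $g$ above the ground state energy $E$. The bound $g\ge2J$ for convex potentials is due to Jarret and Jordan~\cite{jarret2014}. It vanishes when the wells decouple, so we sharpen it.

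\begin{lemma}\label{lem:gap}
For all $1\le n\le K$, $J\ge0$ and $\Delta$,
\begin{equation}
g^2\ge4J^2+\min_k w_k^2 .
\label{eq:gap}
\end{equation}
If $U/4\le\Delta\le3U/4$, then $g\ge U/4$, $g\ge\sqrt{2nUJ}/3$, and
\begin{equation}
e_0:=E+nJ-V_{k_*}\le60\,g .
\label{eq:zeropoint}
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $J>0$, so that the ground state $\psi$ is positive. Define $b_k=Js_k\psi_{k+1}/\psi_k$ and $d_k=Js_{k-1}\psi_{k-1}/\psi_k$, with $b_n=d_0=0$. Then
\begin{equation}
b_k+d_k=V_k-E,\qquad b_kd_{k+1}=J^2(k+1)(n-k).
\label{eq:bd}
\end{equation}
For $0\le k<n$ let $u_k=b_k-b_{k+1}$, $v_k=d_{k+1}-d_k$ and $\kappa_k=u_k+v_k$. Note that $v_k-u_k=w_k$. Let $\kappa=\min_k\kappa_k$.

We first recall a standard estimate for birth-death chains~\cite{chen1996}. Write the first excited state as $\psi_kf_k$ and set $h_k=f_{k+1}-f_k$. The eigenvalue equation reads $gf_k=d_kh_{k-1}-b_kh_k$, and therefore
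\[
gh_k=(b_k+d_{k+1})h_k-b_{k+1}h_{k+1}-d_kh_{k-1}.
\]
Evaluating this where $|h_k|$ is largest gives $g\ge\kappa$.

The second difference of $b_kd_{k+1}$ equals $-2J^2$. Expanding the products shows that this is the identity
\begin{equation}
2u_kv_k=2J^2+b_{k+1}(v_{k+1}-v_k)+d_k(u_{k-1}-u_k),
\label{eq:identity}
\end{equation}
where terms containing $b_n$ or $d_0$ are absent. Now fix $k$ with $\kappa_k=\kappa$. Since $v_j=(\kappa_j+w_j)/2$ and $u_j=(\kappa_j-w_j)/2$, both brackets in Eq.~\eqref{eq:identity} are at least $U$. With $4u_kv_k=\kappa^2-w_k^2$ we obtain
\begin{equation}
\kappa^2\ge w_k^2+4J^2+2U(b_{k+1}+d_k).
\label{eq:kappa}
\end{equation}
To find the sign of $\kappa$, replace $V$ by $\vartheta V$ with $0\le\vartheta\le1$. The same argument gives $|\kappa|\ge2J$ for each $\vartheta$. At $\vartheta=0$ we have $b_j=J(n-j)$, $d_j=Jj$ and $\kappa=2J$. Hence $\kappa>0$ by continuity, and Eq.~\eqref{eq:gap} follows.

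In the window, $\kappa\ge U/4$. Insert into Eq.~\eqref{eq:kappa} the bounds
\[
b_{k+1}+d_k=b_k+d_{k+1}-\kappa\ge2Js_k-\kappa,\qquad
2s_k=\sqrt{(n+1)^2-y_k^2}\ge n+1-|y_k| .
\]
Together with Eq.~\eqref{eq:window} they give
\[
9\kappa^2\ge\kappa^2+2U\kappa\ge4J|w_k|+2UJ(n+1-|y_k|)\ge2nUJ .
\]

It remains to bound $e_0$. For $n\le5$ the trial state $k=k_*$ gives $e_0\le5J$. For $n\ge6$ let $\tilde U=U+J/n$ and $\ell=\lceil(nJ/\tilde U)^{1/4}\rceil$, so that $\ell\le\lceil\sqrt n\,\rceil\le n/2$. Take the trial state $\cos[\pi(k-k_*)/2\ell]$ on $|k-k_*|<\ell$. Summing the steps $w_k$ gives $V_k-V_{k_*}\le4U(k-k_*)^2$. On the support $|y_k|\le2\ell$, so that $2s_k\ge n-4\ell^2/n\ge0$ and $\langle X\rangle\ge(n-4\ell^2/n)\cos(\pi/2\ell)$. Using $\ell^2\le2\sqrt{nJ/\tilde U}+2$ we find
\[
e_0\le\frac{5nJ}{4\ell^2}+4\ell^2\tilde U\le10\sqrt{nUJ}+11J+8U .
\]
Equation~\eqref{eq:zeropoint} follows from $\sqrt{nUJ}\le3g/\sqrt2$, $J\le g/2$ and $U\le4g$.
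\end{proof}

\section*{Adiabatic ramps}

Adiabatic estimates in terms of $\|\dot H\|$ lose powers of $n$. We avoid this by measuring changes of $H$ relative to $H$ itself. The proof adapts the superadiabatic method of Refs.~\cite{neishtadt1984,nenciu1993,hagedorn2002}. We express errors by the angle $\arccos|\langle\phi|\phi'\rangle|$ between normalized states. It is a unitarily invariant metric, so the errors of successive steps add.

\begin{lemma}\label{lem:adiabatic}
Let $H(t)$, $t_0\le t\le t_1$, be real symmetric matrices with ground state $\Phi(t)$, ground state energy $E(t)$ and gap at least $g(t)\ge g_*>0$. Put $A=H-E+g$. Suppose that $H$ continues analytically to each disc $|z-t|\le\tau$, where
\[
\big\|A(t)^{-1/2}[H(z)-H(t)]A(t)^{-1/2}\big\|\le\eta(t)\le1/32 .
\]
If $g_*\tau\ge C$, the angle between $\Phi(t_1)$ and the state evolved from $\Phi(t_0)$ is at most
\[
\eta(t_0)+\eta(t_1)+C\,\frac{t_1-t_0}{\tau}\,e^{-cg_*\tau}.
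\]
\end{lemma}

\begin{proof}
Fix $t$. On the annulus $g/4\le|\zeta-E(t)|\le g/2$ we have $\|A^{1/2}(H(t)-\zeta)^{-1}A^{1/2}\|\le4$. By the Neumann series, $(H(z)-\zeta)^{-1}$ exists there, has norm at most $8/g$, and differs from its value at $z=t$ by at most $32\eta/g$. The inner circle thus encloses one simple eigenvalue $E(z)$. Integration over the outer circle bounds its projector $P$ and its reduced resolvent $R=(H-E)^{-1}(1-P)$:
\begin{equation}
\|P(z)-P(t)\|\le16\eta,\qquad\|R(z)\|\le16/g .
\label{eq:projector}
\end{equation}
Choose $\Phi$ real and continuous on the real axis. Its continuation
$\Phi(z)=P(z)\Phi(t)/\sqrt{\Phi(t)^TP(z)\Phi(t)}$ satisfies $\Phi^T\Phi=1$, $P=\Phi\Phi^T$ and $\|\Phi(z)-\Phi(t)\|\le C\eta$. Cauchy's estimate gives $\|\Phi'\|\le C\eta/\tau$ for $|z-t|\le\tau/2$.

Starting from $\chi_0=0$, define
\[
\alpha_j=i\Phi'^{\,T}\chi_j,\qquad
\chi_{j+1}=R\,(i\Phi'+i\chi_j'+\alpha_j\chi_j).
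\]
This recursion is local, so it defines the same functions on overlapping discs. Let $N=\lfloor g_*\tau/256\rfloor$. For $1\le j\le N$, let $\xi_j$ be the maximum of $\|\chi_j-\chi_{j-1}\|$ on the disc of radius $\tau/2-(j-1)\tau/(4N)$. Then $\xi_1\le C\eta/(g\tau)$. As long as the iterates have norm at most one, Cauchy's estimate gives
\[
\xi_{j+1}\le\frac{16}{g}\Big(\frac{4N}{\tau}+\frac{C\eta}{\tau}\Big)\xi_j\le\frac{\xi_j}{2}.
\]
By induction $\|\chi_j\|\le2\xi_1\le\eta$ on these discs, and $\xi_N\le2^{-N}$.

Put $\phi=\Phi+\chi_N$ and $r=(H-E-\alpha_N)\phi-i\phi'$. From $\Phi^T\Phi'=0$ and $\Phi^T\chi_N=0$ we get $Pr=0$. The recursion then gives
\[
r=(1-P)\big[i(\chi_{N-1}-\chi_N)'+\alpha_{N-1}\chi_{N-1}-\alpha_N\chi_N\big],
\]
so $\|r(t)\|\le C2^{-N}/\tau$. The scalar $E+\alpha_N$ does not move the ray of $\phi$, and $\|\phi(t)\|\ge1$. The angle between $\phi$ and an exact solution therefore grows at a rate of at most $\|r\|$. At each end point the angle between $\phi$ and $\Phi$ is at most $\|\chi_N\|\le\eta$.
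\end{proof}

By a \textit{ramp} from $H_a$ to $H_b$ we mean
\[
H(t)=H_a+\sigma(\gamma t)(H_b-H_a),\qquad\sigma(x)=\frac1{1+e^{-x}},\qquad|\gamma t|\le L,
\]
including the small jumps from $H_a$ at the start and to $H_b$ at the end. For real $x$ and complex $|h|\le1/4$,
\begin{equation}
|\sigma(x+h)-\sigma(x)|=\frac{\sigma(x)\sigma(-x)\,|e^h-1|}{|1+\sigma(x)(e^h-1)|}\le2|h|\,\sigma(x)\sigma(-x).
\label{eq:sigma}
\end{equation}
Suppose that the gap is at least $g$ on the whole segment from $H_a$ to $H_b$, and that $\|H_b-H_a\|\le\beta$ with $\beta\ge g$. Lemma~\ref{lem:adiabatic} applies with $\gamma\tau=g/(16\beta)$, and Eq.~\eqref{eq:projector} bounds the effect of the jumps. For $g^2\ge C\beta\gamma$ the error angle of the ramp is thus
\begin{equation}
\theta\le C\,\frac\beta g\Big(e^{-L}+L\,e^{-cg^2/(\beta\gamma)}\Big).
\label{eq:ramp}
\end{equation}
Applied to $-H$, the same bound holds for the highest level, with its own gap.

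\section*{Number-resolved microscopy}

Fix a target error $0<\eps<1/2$, put $\Lambda=\ln(K/\eps)>1$, and choose a peak tunneling $J_0$ with $U/20\le J_0\le KU$. Set the final bias to $U/2$, so that its true value $\delta$ lies in the window. The \textit{halving pulse} consists of two ramps,
\begin{equation}
(J,\Delta):\quad(0,\;\delta+8KU)\ \longrightarrow\ (J_0,\;\delta)\ \longrightarrow\ (0,\;\delta),
\end{equation}
with
\begin{equation}
L=C_1\Lambda,\qquad\gamma=\frac{J_0^2}{C_2K^2U\Lambda}.
\label{eq:rates}
\end{equation}

\begin{lemma}\label{lem:halving}
For suitable numerical constants $C_1$, $C_2$ and every $n\le K$, the halving pulse maps $|n,0\rangle$ to $|\lceil n/2\rceil,\lfloor n/2\rfloor\rangle$, with an error angle of at most $(\eps/K)^4$ per ramp.
\end{lemma}

\begin{proof}
These are the ground states at the two ends of the pulse. During the first half of the first ramp $\Delta\ge4KU$, so all $w_k\ge2KU$. During its second half $J\ge J_0/2$. By Eq.~\eqref{eq:gap} the gap is at least $J_0$ throughout. Equation~\eqref{eq:ramp} applies with $g=J_0$ and $\beta=9K^2U$, for which $\beta/g\le180K^2$ and $g^2/(\beta\gamma)=C_2\Lambda/9$.

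For the second ramp add the scalar $nJ(t)$ to $H$, which changes only a phase and leaves $H-E$ unchanged. The time-dependent part is then $JW$ with $W=n-X\ge0$. Let $g(t)\ge U/4$ be the gap. Equation~\eqref{eq:zeropoint} gives
\[
0\le JW\le V-V_{k_*}+JW=H-E+e_0\le60A .
\]
By Eq.~\eqref{eq:sigma}, $|J(z)-J(t)|\le2\gamma\tau J(t)$. The choice $\gamma\tau=1/4000$ therefore ensures $\eta\le1/32$, independently of $n$. Since $\gamma\le U/(C_2\Lambda)$, we have $g_*\tau\ge C_2\Lambda/16000$. At the end points we use $\|J_0W\|\le2K^2U$ instead, which bounds both $\eta$ and the jump errors by $CK^2e^{-L}$. Lemma~\ref{lem:adiabatic} now applies with $(t_1-t_0)/\tau=8000L$.

Each ramp thus has an error of at most $CK^2(e^{-C_1\Lambda}+C_1\Lambda e^{-cC_2\Lambda})$. Because $K\le e^\Lambda$ and $\Lambda>1$, choosing first $C_1$ and then $C_2$ large makes this smaller than $e^{-4\Lambda}$.
\end{proof}

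We first assume that one bond of the column can be opened at a time, for example with projected potentials. All columns receive the same pulses, and no feedback is used.

\begin{theorem}\label{thm:local}
Let $m=\lceil\log_2(K+1)\rceil$. On a chain of $m$ sites, $m-1$ halving pulses followed by parity detection determine every $n\le K$ with error probability at most $\eps$. The pulses take a total time
\begin{equation}
T\le\frac CU\Big(\frac{KU}{J_0}\Big)^2\,m\,\ln^2\frac K\eps ,
\end{equation}
which is polylogarithmic in $K/\eps$ for $J_0=KU$.
\end{theorem}

\begin{proof}
Label the sites $0,\dots,m-1$, with the atoms initially on site $0$. Apply the pulse to the bonds $(0,1),(1,2),\dots$ in turn, and write $n_j=\lfloor n/2^j\rfloor$. Ideally site $j$ receives $n_j$ atoms and passes on $n_{j+1}$. It ends with $n_j-n_{j+1}$ atoms, except for the last site, which keeps $n_{m-1}$. The sites $j,\dots,m-1$ together hold $n_j$ atoms, and the parity of $n_j$ is the $j$th binary digit of $n$. Since $n<2^m$, the measured parities $x_j$ give
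\begin{equation}
n=\sum_{j=0}^{m-1}2^j\,\big[(x_j+x_{j+1}+\dots+x_{m-1})\bmod2\big].
\label{eq:decode}
\end{equation}
The true final state is within an angle $2m(\eps/K)^4\le\eps$ of the ideal one, which bounds the error probability. Each of the $2(m-1)$ ramps lasts $2L/\gamma$.
\end{proof}

\begin{table}[h]
\caption{\textbf{Counting up to seven atoms with three sites.} After two halving pulses, the parities form the reflected Gray code~\cite{gray1953} of the atom number.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
Atom number & 0&1&2&3&4&5&6&7\\
Occupations & 0,0,0&1,0,0&1,1,0&2,1,0&2,1,1&3,1,1&3,2,1&4,2,1\\
Parities & 000&100&110&010&011&111&101&001
\end{tabular}
\end{ruledtabular}
\end{table}

The theorem carries over to any many-body state with at most $K$ atoms per site, however entangled. The pulses and the parity projectors commute with the atom number of each column, so the effective measurement operators are diagonal in the original occupations. The output is therefore a sample of the exact joint number distribution, in which each entry is misread independently with probability at most $\eps$. To obtain a whole image of $M$ sites with error $\eps$, it suffices to replace $\eps$ by $\eps/M$ in the logarithm.

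If each parity is itself wrong with probability at most $p$, the error is at most $\eps+mp$. One wrong parity can change the result of Eq.~\eqref{eq:decode} by a large amount. Further halving removes this weakness by producing a distance-preserving code of the kind studied in Ref.~\cite{singleton1966}.

\begin{proposition}
Let $q\le K$ be a power of two and $r=\lceil\log_2(K/q)\rceil$. On $q(r+1)$ sites connected as a tree, halving pulses produce parity patterns for $n$ and $n'$ that differ in at least $\min(|n-n'|,q)$ places. Consequently, any $f<q/2$ wrong parities shift the decoded number by at most $2f$.
\end{proposition}

\begin{proof}
Stop the chain after $r$ pulses. Its sites hold $a_j=\lfloor(n+2^j)/2^{j+1}\rfloor$ atoms for $j<r$, and $a_r=n_r\le q$. Each $a_j$ is nondecreasing in $n$. Split each site into $q$ sites by a full binary tree of halvings. These hold $\lfloor(a_j+i)/q\rfloor$ atoms, $0\le i<q$, so raising $a_j$ by $h\le q$ flips exactly $h$ parities.

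Let $D=n-n'>0$, and let $j\ge0$ be minimal with $D\le2^{j+1}q$. Then $j\le r$, and $0\le a_i-a_i'\le q$ for all $i\ge j$. These groups contribute $n_j-n_j'\ge\lfloor D/2^j\rfloor$ differences. This is $D$ if $j=0$ and at least $q$ otherwise. Finally, the valid pattern closest to the observed one differs from the true pattern in at most $2f<q$ places.
\end{proof}

\section*{Global control}

For a two-dimensional gas the columns run along the optical axis, where single bonds are hard to address. A vertical superlattice offers only two pairings of the planes into double wells, and it applies the same pulse to all pairs. Later pulses then threaten to scramble the digits already written. This can be avoided because a weak halving pulse is directional: it splits atoms in a left well and leaves atoms in a right well in place.

\begin{theorem}\label{thm:global}
Global superlattice pulses followed by parity detection of $m=\lceil\log_2(K+1)\rceil$ fixed planes determine every $n\le K$ with error probability at most $\eps$. The pulses take a total time $T\le CK^2m\ln^2(K/\eps)/U$.
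\end{theorem}

\begin{proof}
Use the halving pulse with $J_0=U/20$. At both of its ends $|0,n\rangle$ is the highest level. We show that this level stays isolated. With $j=n-k$, Eq.~\eqref{eq:convex} gives
\begin{equation}
Uj(n-j)\le\mathcal E(n)+\mathcal E(0)-\mathcal E(j)-\mathcal E(n-j)\le2Uj(n-j).
\label{eq:concave}
\end{equation}
The matrix $G=V_n-H$ has a zero diagonal entry at $j=0$, so its lowest eigenvalue is at most zero. For $j\ge1$ put $Y=j(n-j+1)\ge1$. Since $\Delta\ge U/4$ during the pulse, the diagonal entry of row $j$ is at least $UY/4$. The off-diagonal entries of this row sum to at most $(1+\sqrt2)J\sqrt Y\le UY/8$. By Gershgorin's theorem the block $j\ge1$ is bounded below by $U/8$, and by interlacing so is the second eigenvalue of $G$. Equation~\eqref{eq:ramp} thus applies to the highest level on both ramps, with $g=J_0$ and $\beta=9K^2U$. The pulse returns $|0,n\rangle$ to itself.

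We also need a \textit{transfer pulse}, which is half a cycle of a charge pump~\cite{lohse2016,koepsell2020}. With $J_1=K^2U$ and the rates of Eq.~\eqref{eq:rates}, it consists of the ramps
\[
(J,\Delta):\quad(0,-2J_1)\ \longrightarrow\ (J_1,0)\ \longrightarrow\ (0,2J_1).
\]
Without interactions and bias error, the levels are equally spaced by $\sqrt{\Delta^2+4J^2}\ge\sqrt2J_1$. By Eq.~\eqref{eq:concave}, the omitted diagonal terms vary over a range of at most $K^2U/2+KU/4\le5J_1/8$. All gaps therefore exceed $J_1/2$ by Weyl's inequality, and Eq.~\eqref{eq:ramp} applies with $g=J_1/2$ and $\beta=3KJ_1$. The potential $V_k$ is decreasing at the start and increasing at the end. Following the lowest and the highest level shows that the pulse exchanges $|n,0\rangle$ and $|0,n\rangle$. After enlarging $C_1$ and $C_2$ if necessary, each of the above ramps has an error of at most $(\eps/K)^4$ per double well.

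Start with the atoms in plane $0$, pair it with plane $1$, and apply the halving pulse. We call the atoms left in plane $0$ active and those split off stored. Each further round switches the pairing at $J=0$, applies the transfer pulse and then the halving pulse. We claim that after $r$ rounds the active atoms are in plane $1-r$, and the stored groups are in the planes $2-r,4-r,\dots,r$.

This holds for $r=1$. In the next pairing the active atoms occupy a right well and all stored groups occupy left wells, each with an empty partner. The transfer pulse moves the active atoms to the left well $-r$ and each stored group to a right well. The halving pulse leaves the stored groups in place and splits off a new one into plane $1-r$. This proves the claim.

After $j$ rounds $\lceil n/2^j\rceil$ atoms are active. Stop after $m-1$ rounds and image the $m$ planes that can be occupied. As in Eq.~\eqref{eq:decode}, partial sums of their parities give the parities of $\lceil n/2^j\rceil=-\lfloor-n/2^j\rfloor$ for $0\le j<m$. These are the binary digits of $-n\bmod2^m$, which determines $n$. Fewer than $4m$ ramps act on at most $m$ occupied double wells each, so the total error angle is at most $4m^2(\eps/K)^4\le\eps$. The duration follows from Eq.~\eqref{eq:rates}.
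\end{proof}

The planes can be placed far enough apart to be imaged separately. Each further switch of the pairing, followed by a transfer pulse, moves the active atoms one plane to the left and all stored groups one plane to the right. With $s$ such steps per round the stored groups are $2s$ planes apart, and final steps carry the active atoms away from them. Two planes have already been separated by $21\,\mu$m in this way~\cite{koepsell2020}.

\section*{Limits of parity detection}

We now compare with all other schemes that distribute the atoms of one site over $m$ sites, read their parities and infer $n$ by a possibly randomized rule.

\begin{theorem}\label{thm:limits}
Suppose that such a scheme errs with probability at most $\eps<1/2$ for every $n\le K$.

(a) It satisfies $m\ge\lceil\log_2(K+1)\rceil$, even if further sites are used without being imaged.

(b) If the atoms move independently and $\eps\le1/20$, then
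\begin{equation}
m\ge\big(1-3\eps-\sqrt{2\eps}\,\big)\frac{K(K-1)}{2\eps}.
\label{eq:free}
\end{equation}
Uniform spreading over $\lceil K(K-1)/(2\eps)\rceil$ sites suffices, so this bound is sharp as $\eps\to0$.

(c) With the interaction of Eq.~\eqref{eq:convex} and arbitrary tunneling and biases, its duration obeys $2UT\ge m^{-1/2}-\sqrt{\eps/(1-\eps)}$.
\end{theorem}

\begin{proof}
(a) For each $n$, some pattern must be decoded as $n$ with probability above $1/2$. No pattern can serve two values of $n$, so $2^m\ge K+1$.

(b) Each atom ends on site $i$ with some probability $p_i$. Let $S=\sum_ip_i^2\ge1/m$ and $\lambda_n=n(n-1)S/2$. The probability that some two of $n$ atoms share a site is at most $\lambda_n$. For uniform $p_i$, counting the bright sites therefore achieves the stated upper bound.

For the lower bound, let $P_n(x)$ be the probability that $x$ is the set of bright sites, and consider sets with $|x|=n-2$. With $n$ atoms, such a pattern has either two atoms on one dark site or three atoms on one bright site. The multinomial distribution gives
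\[
P_n(x)=n!\prod_{i\in x}p_i\,\Big[\sum_{i\notin x}\frac{p_i^2}2+\sum_{i\in x}\frac{p_i^2}6\Big]
=\lambda_nP_{n-2}(x)\Big[1-\frac2{3S}\sum_{i\in x}p_i^2\Big].
\]
Under $P_{n-2}$, the event that $|x|=n-2$ and that the answer is $n-2$ has probability at least $1-\lambda_{n-2}-\eps$. Also under $P_{n-2}$, the mean of $S^{-1}\sum_{i\in x}p_i^2$ is at most
\[
\frac{n-2}{S}\sum_ip_i^3\le(n-2)\sqrt S\le\sqrt{2\lambda_{n-1}} .
\]
Under $P_n$ the same event is an error. Hence, for $2\le n\le K$,
\[
\eps\ge\lambda_n\big(1-\eps-\lambda_{n-1}-\sqrt{\lambda_{n-1}}\,\big).
\]
If $\lambda_{n-1}\le2\eps$, the bracket is at least $1-3\eps-\sqrt{2\eps}>1/2$, and so $\lambda_n\le2\eps$. Induction from $\lambda_1=0$ gives $\lambda_K\le\eps/(1-3\eps-\sqrt{2\eps})$, which implies Eq.~\eqref{eq:free}.

(c) The dark pattern must be decoded as zero with probability at least $1-\eps$. Two atoms may therefore share a site with probability at most $\eps/(1-\eps)$. Without interaction they do so with probability $S\ge1/m$. For two atoms the interaction has norm at most $2U$, so it changes the final state by at most $2UT$ in norm. Comparing the norms of the doubly occupied components gives the claim.
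\end{proof}

Theorems~\ref{thm:local} and~\ref{thm:global} thus use exactly the minimal number of images. For $J_0=KU$ and $\eps\le1/(5m)$, the time in Theorem~\ref{thm:local} is also optimal up to logarithmic factors. At $\eps=1\%$, independent atoms need more than $1700$ sites for $K=7$ and more than $8700$ sites for $K=15$. Repeated halving needs three and four.

\section*{New directions}

The first case beyond the bilayer, three planes for up to seven atoms, is a natural experimental target. Our model requires that tunneling, bias and interaction energies stay below the band gap, and that three-body loss is negligible during the pulses. It also requires that light-assisted collisions preserve the parity of up to $\lceil K/2\rceil$ atoms. These conditions will set the largest useful $K$ for each species. We have not optimized the constants $C_1$ and $C_2$, so the theorems establish how the duration scales but do not give practical pulse lengths. Finding those is a control problem for matrices of size at most $K+1$. Whether global control can also reach polylogarithmic time remains open.

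The method can be combined with spin detection. Once the components of a bosonic mixture have been sorted into separate columns, as has been done for fermions~\cite{koepsell2020}, each can be counted in the same way. This would give complete spin and density snapshots of two-dimensional gases at high filling, using only the distinction between a bright and a dark site.

\end{document}
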